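\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[a4paper,margin=2.2cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\co}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Nr}{\operatorname{N}}

\title[Counting fields with a universal form]{Counting real quadratic fields with a universal form:\\ the dependence on the rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
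We show that the number of squarefree $D\le X$ for which $\Q(\sqrt D)$ has a universal quadratic lattice of rank $R$ is $R^{1+o(1)}\sqrt X\log X$, where $R\to\infty$ and $X$ is large in terms of $R$. The same holds for lattices representing all totally positive multiples of a fixed integer $m$. For fixed large $R$, the count has exact order $\sqrt X\log X\log 2m$, uniformly for $m$ up to a small power of $X$. The key to the dependence on $R$ is that a typical block of $\ell$ continued fraction coefficients forces rank at least $\ell^{1-o(1)}$.
\end{abstract}

\maketitle

\section{Introduction}

By Lagrange's theorem, four variables suffice for a positive definite quadratic form to represent every positive integer. Over the integers of a totally real field some finite number of variables always suffices \cite{HKK}. This number depends on the field, and one may ask for how many fields a given number is enough.

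Let $H=\Q(\sqrt D)$ with $D>1$ squarefree. A \emph{lattice} $(\Lambda,Q)$ is a finitely generated torsion-free $\co_H$-module with a quadratic form whose values at nonzero vectors are totally positive elements of $\co_H$. It is \emph{classical} if the bilinear form $\mathfrak B$ with $\mathfrak B(v,v)=Q(v)$ takes values in $\co_H$. It is \emph{$m\co_H$-universal} if it represents every totally positive multiple of the positive integer $m$, and \emph{universal} if this holds for $m=1$. We write $R(H)$ for the least rank of a universal lattice, and $R_{class}(H)$ for the least rank of a classical one.

Only finitely many real quadratic fields have $R(H)\le 7$ \cite{KKP,KK+}, whereas eight variables suffice for $D=n^2-1$ and $D=n^2-4$ \cite{Ki,Ko}. The ranks are unbounded \cite{BK1,Ka}. They can be estimated from above by a sum of coefficients of a continued fraction attached to $D$ \cite{BK2}, and from below in terms of the largest coefficient of odd index \cite{KT}. Starting from the latter estimate, Kala, Yatsyna and \.Zmija \cite{KYZ} considered
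\[
\cD(R,m,X):=\#\{\text{squarefree }1<D\le X\mid \exists\ m\co_{\Q(\sqrt D)}\text{-universal classical lattice of rank }R\}.
\]
Their main theorem states that, for large $X$,
\begin{equation}\label{eq:KYZ}
\cD(R,m,X)<A(R,m)X^{7/8}(\log X)^{3/2}.
\end{equation}
Their constant $A(R,m)$ has order $R^{3/2}$ for $m=1$ and $R^3$ for $m=2$, and for fixed $R$ it grows like a power of $m$. The case of general $m$ has since been applied to regular lattices \cite{KP}.

\medskip

We determine the true size of this count in each of the three parameters, up to a power of $\log R$ in the case of the rank. For universal lattices the result is as follows. Throughout, $R_0$ is a sufficiently large absolute constant, and implied constants are absolute unless indicated otherwise.

\begin{thm}\label{thm:universal}
If $R\ge R_0$ and $X$ is sufficiently large in terms of $R$, then
\begin{gather*}
\frac R{\log R}\ll\frac{\#\{\text{squarefree }1<D\le X\mid R_{class}(\Q(\sqrt D))\le R\}}{\sqrt X\log X}\ll R,\\
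R\ll\frac{\#\{\text{squarefree }1<D\le X\mid R(\Q(\sqrt D))\le R\}}{\sqrt X\log X}\ll R(\log R)^4 .
\end{gather*}
\end{thm}

So the exponent of $R$ is $1$ with or without the classical assumption. These two estimates are the cases $m=1$ and $m=2$ of our main result.

\begin{thm}\label{thm:main}
For every $R\ge R_0$ there is a constant $\kappa(R)$ with the following property. For all $m\ge1$ and $X\ge(2m)^{\kappa(R)}$, the ratio $A=\cD(R,m,X)/(\sqrt X\log X)$ satisfies
\begin{enumerate}
\item $R/\log R\ll A\ll R$ if $m=1$;
\item $A\gg R\log m$ if $m\ge2$;
\item $A\ll_m R(\log R)^4$;
\item $A\ll_R\log 2m$.
\end{enumerate}
The lower bounds are attained by diagonal forms. The upper bounds hold for every $R\ge2$, and also for the number of fields having an $m'\co_H$-universal classical lattice of rank $R$ for some $m'\le m$.
\end{thm}

In particular, for $R\ge R_0$ we have
\[
\cD(R,m,X)\asymp_R\sqrt X\,\log X\,\log 2m\qquad\text{uniformly for } 2m\le X^{1/\kappa(R)}.
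\]
Moreover, all but $O_R(\sqrt X(\log X)^2)$ of the fields have no such lattice for any $m$ in this range.

\medskip

The proof has three parts. In Section \ref{sec:cf} we count fields whose continued fractions have a certain approximation property. Apart from a power-saving exceptional set, their periods reach the midpoint early, and the count reduces to a convergent sum $\Sigma$ over the blocks of coefficients that can occur. Section \ref{sec:short} derives the approximation property from the successive minima of an $m\co_H$-universal lattice.

To bound $\Sigma$ nearly linearly in $R$, it is not enough to look at the largest coefficient: when $m\ge2$, a coefficient $u$ costs only $O(\sqrt u)$ variables (Lemma \ref{lem:g}). In Section \ref{sec:gram} we show that the costs of the coefficients in a typical block essentially add up. The entries of a suitable Gram matrix are restricted by conditions that depend only on the sum of the two indices. A random Cayley graph argument then shows that such a matrix has nearly full rank. Section \ref{sec:ranks} contains the matching constructions and the proofs of the two theorems.

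\medskip

Several questions remain. We do not remove the powers of $\log R$, and we do not know whether $A$ converges as $X\to\infty$. The constant $\kappa(R)$ is not made explicit. Thus, unlike \cite[Theorem 1.1]{KYZ}, our results say nothing about ranks that grow like a power of $D$. No estimate from \cite{KYZ} is used below. We mention this because we could not confirm the number of intervals in Step II of the proof of \cite[Theorem 2.1]{KYZ}, where the construction appears to give a product in place of the stated sum.

\section{Continued fractions with few blocks}\label{sec:cf}

We first fix notation and collect some standard facts, for which see \cite{Kh} and \cite[Chapters 3 and 5]{JW}. A \emph{word} is a finite, possibly empty, sequence $w$ of positive integers. Let $q(w)$ be the denominator of $[0;w]$, which is unchanged when $w$ is reversed. Let $I_w$ be the set of irrationals in $(0,1)$ whose expansion begins with $w$, and let $\mu$ be Lebesgue measure. Then
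\begin{equation}\label{eq:words}
q(w)q(w')\le q(w,w')\le 2q(w)q(w'),\qquad \tfrac12q(w)^{-2}\le\mu(I_w)\le q(w)^{-2}.
\end{equation}
The convergents $p_k/q_k$ of $[0;u_1,u_2,\dots]$ satisfy $q_k\ge2^{(k-1)/2}$ for $k\ge0$, and $|p_kq_i-p_iq_k|=q(u_{i+2},\dots,u_k)$ for $k>i$. As usual $(p_{-1},q_{-1})=(1,0)$, and $\|\cdot\|$ is the distance to the nearest integer.

Let $\Delta$ be the discriminant of $H$, and denote conjugation by a prime. Let $\theta$ be the fractional part of $\sqrt D$, or of $(1+\sqrt D)/2$ if $D\equiv1\pmod4$. Then $\co_H=\Z+\Z\theta$, and there are positive integers $n,r$ with
\[
\theta^2+n\theta=r,\qquad \Delta=n^2+4r,\qquad \sqrt\Delta=n+2\theta,\qquad \theta=[0;\overline{u_1,\dots,u_s}],\quad u_s=n .
\]
Here $s$ is the minimal period. We extend $u_j$ periodically to $j\in\Z$, so that $u_{-j}=u_j$. The numbers $\theta_k=[0;u_{k+1},u_{k+2},\dots]$ are the \emph{tails} of $D$. Put
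\[
\alpha_k=p_k-q_k\theta,\qquad \nu_k=\Nr(\alpha_k)=p_k^2+np_kq_k-rq_k^2,\qquad\text{so that}\quad \Tr(\alpha_k)=2p_k+nq_k .
\]
For $k\ge0$ the following hold.
\begin{itemize}
\item[(F1)] The pair $\alpha_{k-1},\alpha_k$ is a $\Z$-basis of $\co_H$, and $\theta_k=-\alpha_k/\alpha_{k-1}$. Also $(-1)^{k+1}\alpha_k>0$, $\alpha_k'>nq_k$ and $u_k<-\theta_k'<u_k+1$.
\item[(F2)] We have $u_{k+1}<\sqrt\Delta/|\nu_k|<u_{k+1}+2$.
\item[(F3)] The element $\alpha_k$ is a unit if and only if $s\mid k+1$. It is \emph{ambiguous}, meaning $(\alpha_k)=(\alpha_k')$, if and only if $s\mid 2(k+1)$. In that case $\nu_k$ is squarefree and divides $\Tr(\alpha_k)$.
\item[(F4)] A primitive principal ideal of norm $M<\sqrt\Delta/2$ has the form $M\Z+(e+\theta)\Z$ with $0\le e<M$, and $(e+\theta)/M$ is a tail of $D$.
\end{itemize}
From $q_k/\theta_k+q_{k-1}=1/|\alpha_k|=(\Tr(\alpha_k)-\alpha_k)/|\nu_k|$ we get
\begin{equation}\label{eq:next}
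\left|u_{k+1}+\theta_{k+1}-\left(\frac{2p_k+nq_k}{q_k|\nu_k|}-\frac{q_{k-1}}{q_k}\right)\right|=\frac1{q_k\alpha_k'}<\frac1n .
\end{equation}
Finally, given coprime $p,q$ with $q\ge1$, the equation $p^2+npq-rq^2=\nu$ forces
\begin{equation}\label{eq:line}
\nu\equiv p^2\pmod q\qquad\text{and}\qquad (n,r)=(n_0+qt,\,r_0+pt),\quad t\in\Z,
\end{equation}
where $n_0,r_0$ depend only on $p,q,\nu$.

\medskip

Let $C\ge2$ and let $d$ be a positive integer. We call a set $\cS$ of squarefree integers $D>1$ with even periods \emph{$(C,d)$-approximable} if there are sets $\cA(T)\subset\R$, for $T\ge1$, of at most $(CT)^d$ elements with the following property. For every tail $x$ of every $D\in\cS$ there is a set $\cM(x)\subset[1,\infty)$ of at most $d$ elements such that
\begin{equation}\label{eq:approx}
\operatorname{dist}(x,\cA(T))\le C/T'\qquad\text{whenever }1\le T\le T'\text{ and }\cM(x)\cap(T,T']=\emptyset .
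\end{equation}
Let $\cW$ be the set of words that occur as blocks of consecutive coefficients for some $D\in\cS$, and put
\[
\Sigma:=\sum_{w\in\cW}q(w)^{-2}.
\]

\begin{thm}\label{thm:count}
For every $d$ there is $c>0$ such that, if $\cS$ is $(C,d)$-approximable and $C\le X^c$, then
\[
\#\{D\in\cS\mid D\le X\}=O\big(\Sigma\sqrt X\log X\big)+O_d\big(\sqrt X(\log C)^2\big).
\]
\end{thm}

The first term is easy to predict. By \eqref{eq:line}, a period consisting of $w$, a middle coefficient $u$, the reversal of $w$, and $n$ confines $n$ to one class modulo roughly $uq(w)^2$. Summing over $u$ produces the logarithm. As in Hooley's work on Pell's equation \cite{Ho}, the difficulty lies with moduli that exceed the range of $n$. Write $\cS_N=\{D\in\cS\mid N\le n<2N\}$.

\begin{prop}\label{prop:thin}
For every $d$ there is $c>0$ such that, if $\cS$ is $(C,d)$-approximable and $C\le N^c$, then at most $N^{1-c}$ elements of $\cS_N$ have $q_{s/2-1}>N^{1/4}$.
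\end{prop}

We proceed in five steps.
\begin{enumerate}
\item[\bf I.] We show that $\cW$ is sparse.
\item[\bf II.] Assuming Proposition \ref{prop:thin} false, we locate large coefficients.
\item[\bf III.] We exclude non-ambiguous convergents of small norm.
\item[\bf IV.] We vary the large coefficients and reach a contradiction.
\item[\bf V.] We deduce Theorem \ref{thm:count}.
\end{enumerate}

\subsection*{Step I}

\begin{lem}\label{lem:prefix}
Let $\lambda\in\R$ and $C,Y\ge1$. As $x\in(0,1)$ runs over the irrationals with $|x-\lambda|\le C/Y^2$, the longest prefix $w$ of $x$ with $q(w)\le Y$ takes $O(C)$ values.
\end{lem}

\begin{proof}
If $[0;w]=p/q$, then $|qx-p|<1/Y$. So $(p,q)$ lies in the parallelogram $|q|\le Y$, $|q\lambda-p|\le(1+C)/Y$. A symmetric convex region of area $O(C)$ contains $O(C)$ primitive lattice points, and a fraction comes from at most two words.
\end{proof}

\begin{lem}\label{lem:sparse}
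For $0<\varepsilon<1$ we have $\sum_{w\in\cW}q(w)^{-1-\varepsilon}\le C^{O_{d,\varepsilon}(1)}$.
\end{lem}

\begin{proof}
Let $T_0=C^K$, $T_{i+1}=T_i^{2(d+1)/\varepsilon}$ and $Y_i=T_{i+1}^{1/2}$. For each tail $x$ choose $0\le i\le d$ such that $(T_i,T_{i+1}]$ misses $\cM(x)$, and take the shortest prefix of $x$ with denominator greater than $Y_i$. Let $\mathcal P$ be the set of these prefixes.

For given $i$, such a prefix without its last letter has $O(C(CT_i)^d)$ possible values, by \eqref{eq:approx} and Lemma \ref{lem:prefix}. Different last letters give different denominators, all exceeding $Y_i$. Hence
\[
\sum_{w\in\mathcal P}q(w)^{-1-\varepsilon}\ll_\varepsilon\sum_{i=0}^dC(CT_i)^dY_i^{-\varepsilon}=C^{d+1}\sum_{i=0}^dT_i^{-1},
\]
and the left side is at most $1/2$ for a suitable $K=K(d,\varepsilon)$. Every word of $\cW$ is a concatenation of words of $\mathcal P$ and one word with denominator at most $Y_d$. There are $O(Y_d^2)$ words of the last kind, so \eqref{eq:words} finishes the proof.
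\end{proof}

For $D\in\cS_N$, let $l=l(D)$ be the last index with $q_l\le N$.

\begin{lem}\label{lem:block}
The number of $D\in\cS_N$ for which a given word $w$ is a block of $(u_1,\dots,u_l)$ is
\[
\ll\frac N{q(w)}\bigg(\sum_{w'\in\cW,\ q(w')\le N}\frac1{q(w')}\bigg)^2 .
\]
\end{lem}

\begin{proof}
We have $u_{l+1}>N/(2q_l)$, so $|\nu_l|\ll q_l$ by (F2). By \eqref{eq:line}, the word $(u_1,\dots,u_l)$ leaves $O(1)$ choices for $\nu_l$ and then $O(N/q_l)$ choices for $D$. Now sum over the parts of this word before and after $w$.
\end{proof}

\subsection*{Step II}

Suppose that Proposition \ref{prop:thin} fails for some $d$ and every $c$. Then, along a sequence $N\to\infty$, there are $(C,d)$-approximable sets $\cS$, depending on $N$, with $C=N^{o(1)}$, and subsets $\cE_N\subset\cS_N$ such that
\begin{equation}\label{eq:rich}
\#\cE_N\ge N^{1-o(1)},\qquad q_{s/2-1}>N^{1/4}\quad\text{for all }D\in\cE_N .
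\end{equation}
Until the end of Step IV, each $o(1)$ is uniform in $D\in\cE_N$. By Lemma \ref{lem:sparse},
\begin{equation}\label{eq:sparse}
\sum_{w\in\cW,\ q(w)\le N}q(w)^{-1}=N^{o(1)} .
\end{equation}

To \emph{refine} means to pass to a subsequence and to subsets of $\cE_N$ so that \eqref{eq:rich} persists. By the pigeonhole principle, any datum with $N^{o(1)}$ possible values can be made constant on each $\cE_N$ by refining. Likewise, any quantity between $1$ and $N^{O(1)}$ can be made equal to $N^{\sigma+o(1)}$ for a fixed $\sigma$.

\begin{lem}\label{lem:cluster}
Choose a tail $x(D)$ of each $D\in\cE_N$. After refining, there are a fixed $0<\eta<1$ and numbers $\lambda=\lambda_N$ with $|x(D)-\lambda|\le N^{-\eta}$ for all $D\in\cE_N$.
\end{lem}

\begin{proof}
Truncate the elements of $\cM(x(D))$ at $N$, and refine so that they have the form $N^{\sigma_j+o(1)}$. Let $2\eta<1$ be positive and smaller than every positive $\sigma_j$. Then $(T,N^{2\eta}]$ misses all the sets $\cM(x(D))$ for some $T=N^{o(1)}$. Apply \eqref{eq:approx} and fix one of the $N^{o(1)}$ elements of $\cA(T)$.
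\end{proof}

\begin{lem}\label{lem:large}
After refining, there are indices $i,k\ge0$, with $k$ depending on $D$, and constants $0<\sigma\le1$ and $0\le y<1$ such that $(u_1,\dots,u_i)$ is constant on $\cE_N$ and
\[
q_i=N^{o(1)},\qquad u_{i+1}=N^{\sigma+o(1)},\qquad q_k=N^{y+o(1)},\qquad q_{k+1}\ge N^{1-o(1)} .
\]
\end{lem}

\begin{proof}
Apply Lemma \ref{lem:cluster} to $\theta$. By Lemma \ref{lem:prefix}, we may fix the longest prefix $(u_1,\dots,u_i)$ with $q_i\le N^{\eta/2}$. Lemma \ref{lem:block}, \eqref{eq:rich} and \eqref{eq:sparse} force $q_i=N^{o(1)}$. Hence $u_{i+1}\ge N^{\eta/2-o(1)}$, and $u_{i+1}\ll N$ by (F2).

Next refine so that $q_l=N^{y+o(1)}$. If $y<1$, take $k=l$. Otherwise repeat the preceding argument for the tail that begins with $(u_l,\dots,u_1)$. It gives $0\le k<l$ and a new $\eta>0$ with $q(u_{k+2},\dots,u_l)=N^{o(1)}$ and $u_{k+1}\ge N^{\eta/2-o(1)}$. Then $q_{k+1}\ge N^{1-o(1)}$ and $q_k\le N^{1-\eta/2+o(1)}$, and we refine once more.
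\end{proof}

\subsection*{Step III}

Powers of a principal ideal of small norm appear in the continued fraction, as in Yamamoto's construction of large units \cite{Ya}. We show that they give tails that are too widely spread for Lemma \ref{lem:cluster}.

\begin{lem}\label{lem:power}
Let $y,z\ge0$ satisfy $yz=0$ and $y+2z<1$. Under \eqref{eq:rich}, it is impossible that every $D\in\cE_N$ has a non-ambiguous $\alpha_k$, $k\ge0$, with $q_k=N^{y+o(1)}$ and $|\nu_k|=N^{z+o(1)}$.
\end{lem}

\begin{proof}
Suppose otherwise, and drop the index $k$ from $p,q,\alpha,\nu$. We claim that at most $N^{y+z+o(1)}$ triples $(p/q,\ \nu,\ n\bmod\nu)$ occur. For $z=0$ this follows from \eqref{eq:sparse}.

For $y=0$, fix $(u_1,\dots,u_k)$ in one of $N^{o(1)}$ ways. Let $\rho$ be the rational number in parentheses in \eqref{eq:next}. Its denominator divides $q\nu$, and $2(q\nu)^2<N$. By Legendre's criterion, $\rho-u_{k+1}$ is a convergent of $\theta_{k+1}$, so it equals $[0;w]$ with $w\in\cW$ and $q(w)\mid q\nu$. Given $w$, there are at most $N^{z+o(1)}/q(w)$ choices for $\nu$, and then $\rho\bmod1$ determines $n\bmod\nu$. The claim follows from \eqref{eq:sparse}.

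Since $\gcd(q,\nu)=1$, the fields with a given triple satisfy
\[
(n,r)=(n_0+q\nu t,\ r_0+p\nu t),
\]
where $t$ lies in an interval of length $L=N/(q|\nu|)=N^{1-y-z+o(1)}$.

As $\alpha$ is primitive, $(\alpha)=\mathfrak r\mathfrak b$, where $\mathfrak r$ is a product of distinct ramified primes and $\mathfrak b$ is coprime to $\mathfrak b'$. The norm $M$ of $\mathfrak b$ exceeds $1$ and is coprime to $\nu/M$. Refine so that $M=N^{z'+o(1)}$. If $z'>0$, put $j=2$. If $z'=0$, let $j$ be the least positive even integer with $M^{j-1}\ge\sqrt L$. In both cases there is a fixed $\delta>0$ with
\[
N^\delta\le M^{j-1}\le L,\qquad M^j<N/2 .
\]
The ideal $(\mathfrak b')^j$ is primitive and principal. Write it as $M^j\Z+(e+\theta)\Z$ with $0\le e<M^j$. By (F4) and Lemma \ref{lem:cluster}, we may assume $|(e+\theta)/M^j-\lambda|\le N^{-\eta}$. By the claim and the divisor bound, some triple and some $M\mid\nu$ are shared by $LN^{-o(1)}$ elements of $\cE_N$. We count these elements again.

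Both $\alpha$ and $e+\theta'=e-n-\theta$ lie in $\mathfrak b$, so $q(e-n)\equiv p\pmod M$. This fixes $e$ modulo $M$ and leaves $O(M^{j-1}N^{-\eta}+1)$ values of $e$. Next, $M^j$ divides $\Nr(e+\theta)=e^2-ne-r$, that is,
\[
e^2-n_0e-r_0\equiv\nu t(qe+p)\pmod{M^j}.
\]
The integer $qe+p=q(e+\theta)+\alpha$ is coprime to $\mathfrak b'$, and hence to $M$. So $e$ determines $t$ modulo $M^{j-1}$. The number of elements is therefore $O(L(N^{-\eta}+N^{-\delta}))$, a contradiction.
\end{proof}

\subsection*{Step IV}

\begin{proof}[Proof of Proposition \ref{prop:thin}]
Take $i,k,\sigma,y$ from Lemma \ref{lem:large}. By \eqref{eq:rich} and (F3), $\alpha_i$ is not ambiguous, and $|\nu_i|=N^{1-\sigma+o(1)}$ by (F2). Lemma \ref{lem:power} thus gives $\sigma\le1/2$. In particular $k>i$. Write
\[
(u_1,\dots,u_k)=(w_0,u,w_1),\quad u=u_{i+1},\qquad b=q(w_0)=N^{o(1)},\qquad v=q(w_1)=N^{y-\sigma+o(1)},
\]
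and drop the index $k$ from $p,q,\nu$. Then
\begin{equation}\label{eq:qv}
q=bv(u+c_0),\qquad b^2\nu\equiv(bp)^2\equiv v^2\pmod q,
\end{equation}
where $c_0\in[0,2]$ depends only on $w_0$ and $w_1$. By (F2) we may assume $|\nu|=N^{z+o(1)}$ with $z\le y$. By Lemma \ref{lem:cluster} we may assume $|\theta_{k+1}-\lambda|\le N^{-\eta}$.

\smallskip
\emph{Varying $n$.} By \eqref{eq:line} and \eqref{eq:sparse}, at most $N^{y+o(1)}$ pairs $((u_1,\dots,u_k),\nu)$ occur. Discard those shared by fewer than half the average number of fields. Each remaining pair is shared by $LN^{-o(1)}$ fields, where $L=N/q$. Their parameters $t$ in \eqref{eq:line} lie in an interval of length $L$. By \eqref{eq:next}, they satisfy $\|tq/\nu+c_1\|\le2N^{-\eta}$ with $c_1$ independent of $t$.

Two of these parameters differ by a positive integer $h=N^{o(1)}$, so $\rho:=\|hq/\nu\|\le4N^{-\eta}$. Along a residue class modulo $h$, the number $tq/\nu$ moves modulo $1$ in equal steps of length $\rho$. If $\rho>0$, the number of possible $t$ is thus $O(h(L\rho+1)N^{-\eta}/\rho)$. Comparing with $LN^{-o(1)}$ gives
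\begin{equation}\label{eq:major}
\|hq/\nu\|\le N^{y-1-\eta+o(1)} .
\end{equation}

If $z<y$, put $g=1$. If $z=y$, let $g$ be the integer nearest to $hq/|\nu|=N^{o(1)}$, which is nonzero by \eqref{eq:major}. Since $\|gv^2/q\|=\|gb^2\nu/q\|$, we obtain
\begin{equation}\label{eq:F}
\left\|\frac{gv^2}q\right\|\le\begin{cases}N^{z-y+o(1)}&\text{if }z<y,\\ N^{y-1-\eta+o(1)}&\text{if }z=y.\end{cases}
\end{equation}
In either case the right side is at most $N^{-\delta}$ for a fixed $\delta>0$. Refine so that $g$ and $h$ are constant.

\smallskip
\emph{Varying $u$.} Each word $(w_0,u,w_1)$ accounts for at most $N^{1-y+o(1)}$ fields, and there are at most $N^{y-\sigma+o(1)}$ words $w_1$. So for some $w_1$ and some $U=N^{\sigma+o(1)}$, a set $\mathcal U\subset[U,2U]$ of $U^{1-o(1)}$ values of $u$ occurs. Consider
\[
F(u)=\frac{gv^2}q=\frac{gv}{b(u+c_0)}=U^{\tau+o(1)},\qquad \tau=\frac{y-2\sigma}\sigma .
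\]

Suppose that $\tau\ge0$, and let $j=\lfloor\tau\rfloor$. In a set of $U^{1-o(1)}$ integers in $[U,2U]$, some gap of size $N^{o(1)}$ occurs $U^{1-o(1)}$ times. Using this $j$ times, we find steps $h_1,\dots,h_j=N^{o(1)}$ such that the iterated difference $G$ of $F$ with these steps satisfies $\|G(u)\|\le2^jN^{-\delta}$ for $U^{1-o(1)}$ integers $u\in[U,2U]$. On this interval $G$ is monotone, $|G|=U^{\tau-j+o(1)}$ and $|G'|=U^{\tau-j-1+o(1)}$. So the number of such $u$ is at most
\[
U^{\tau-j+o(1)}\big(N^{-\delta}U^{1+j-\tau}+1\big).
\]
This is a contradiction, since $\tau-j<1$.

Therefore $y<2\sigma$, and $\|F(u)\|=F(u)=N^{y-2\sigma+o(1)}$. If $z=y$, then \eqref{eq:F} gives $2\sigma\ge1+\eta$, which is false. So $z<y$, and $b^2|\nu|+v^2<q$ for all $D\in\cE_N$. Now \eqref{eq:qv} yields
\[
\nu=(v/b)^2 .
\]
For our fixed $w_1$, the number $hq/\nu=hb^3(u+c_0)/v$ runs periodically through $v'$ equally spaced points modulo $1$, where $v/(hb^3)\le v'\le v<U$. By \eqref{eq:major}, $\#\mathcal U\ll U(N^{-\eta}+1/v')$. Hence $v=N^{o(1)}$, which means that $y=\sigma$ and $z=0$.

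Finally, suppose that $\alpha_k$ is ambiguous for some $D\in\cE_N$ with $N$ large. Then $\nu$ is a squarefree square, so $\alpha_k$ is a unit. As $q<n$, (F3) gives $k=s-1$. The word $(w_0,u,w_1)$ is then a palindrome in which $u$ exceeds all other letters. So $i=s/2-1$, contrary to \eqref{eq:rich}. Thus $\alpha_k$ is never ambiguous, and this contradicts Lemma \ref{lem:power}.
\end{proof}

\subsection*{Step V}

\begin{lem}\label{lem:second}
Let $(w,\nu)$ run over the pairs with $w\in\cW$, $[0;w]=p/q$, $\nu$ squarefree, $1<|\nu|\le4q^2$ and $\nu\equiv p^2\pmod q$. Then $\sum1/(q|\nu|)\ll_d(\log C)^2$.
\end{lem}

\begin{proof}
For powers of two $Y$ and $Z\ll Y^2$, let $P(Y,Z)$ be the number of pairs with $Y\le q<2Y$ and $Z\le|\nu|<2Z$. We first show that $P(Y,Z)\ll YZ$. This is trivial if $Z\ge Y$, so let $Z<Y$.

Let $\chi_\nu=\left(\frac{4\nu}\cdot\right)$, a non-principal character modulo $4|\nu|$. The congruence $p^2\equiv\nu\pmod q$ has at most $4\sum_{e\mid q}\chi_\nu(e)$ solutions coprime to $q$. By the hyperbola method, the sum of this over $q<2Y$ is $O(YL(1,\chi_\nu)+\sqrt{YZ})$. The classical mean value bound $\sum_{|\nu|<2Z}L(1,\chi_\nu)\ll Z$ (see \cite{Si}) gives $P(Y,Z)\ll YZ$.

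By Lemma \ref{lem:sparse}, there is $3\le Y_0\le C^{O_d(1)}$ such that, for $Y\ge Y_0$, at most $Y^{1.01}$ words of $\cW$ have denominator at most $Y$. The range $Y<Y_0^2$ contributes $O_d((\log C)^2)$ to our sum. So it suffices to prove that $P(Y,Z)\ll Y^{0.9}Z$ for $Y\ge Y_0^2$. If $Z\ge Y^{1/8}$, this follows from $P(Y,Z)\ll Y^{1.01}(Z/Y+1)$.

Let $Z<Y^{1/8}$. Let $p_j/q_j$ be the last convergent of $[0;w]$ with $q_j\le2\sqrt q$, and put $x_i=pq_i-qp_i$, so that $|x_j|<\sqrt q/2$. The vectors $(x_j,q_j)$ and $(x_{j-1},q_{j-1})$ form a basis of the lattice $\{(x,y)\in\Z^2\mid x\equiv py\pmod q\}$. This lattice is stable under $(x,y)\mapsto(\nu y,x)$. So there are integers $a,b$ with
\begin{equation}\label{eq:iso}
(\nu q_j,x_j)=a(x_j,q_j)+b(x_{j-1},q_{j-1}),\qquad |b|q=|x_j^2-\nu q_j^2| .
\end{equation}
Since $\nu$ is not a square, $0<|b|\ll Z$ and $|\nu|q_j^2\ge3q/4$. Thus $|a|\le|x_j|/q_j+|b|\ll Z$. By \eqref{eq:iso}, the first $j$ letters of $w$ together with $\nu,a,b$ determine $x_j$ and $x_{j-1}$, and hence $p$ and $q$. Therefore $P(Y,Z)\ll Y^{0.505}Z^3\ll Y^{0.9}Z$.
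\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}]
There are $O(\sqrt X)$ fields with $n\le X^{1/4}$. We cover the others by dyadic sets $\cS_N$ with $X^{1/4}\le N\le2\sqrt X$. Apart from at most $N$ exceptions, Proposition \ref{prop:thin} lets us assume that $w=(u_1,\dots,u_{s/2-1})$ has $q=q(w)\le N^{1/4}$. Put $u=u_{s/2}$ and $\nu=\nu_{s/2-1}$.

We have $\nu_{s-1}=1$ and $q_{s-1}\ge uq^2$. By \eqref{eq:line}, a pair $(w,u)$ belongs to at most $N/(uq^2)+1$ fields. So the fields with $u\le N/q^2$ number at most $2\Sigma N(1+\log N)$.

If $u>N/q^2$, then $(w,\nu)$ is one of the pairs in Lemma \ref{lem:second}, by (F2) and (F3). It determines $n$ modulo $q$ by \eqref{eq:line}, and modulo $\nu$ by (F3). As $q|\nu|\ll N$, it belongs to $O(N/(q|\nu|))$ fields. These contribute $O_d(N(\log C)^2)$, and summing over $N$ completes the proof.
\end{proof}

\section{Short vectors and approximation}\label{sec:short}

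An \emph{odd tail} of $D$ is a tail $\theta_k$ with $k\ge1$ odd. To each odd tail we attach a pair of integral forms. The form $\bb$ and the resulting bound for $u_k$ go back to \cite{KT,KYZ}.

\begin{lem}\label{lem:pair}
Let $\Lambda$ be an $m\co_H$-universal classical lattice of rank $R$, and let $x=\theta_k$ be an odd tail. There are symmetric $\Z$-valued bilinear forms $\ba,\bb$ on $\Lambda\cong\Z^{2R}$ such that:
\begin{enumerate}
\item $\bb$ is positive definite, and $x\bb-\ba$ and $\ba+(u_k+1)\bb$ are positive semidefinite;
\item for all integers $a,b$ with $b\ge1$ and $-u_kb\le a<xb$, some $v\in\Lambda$ has $\ba(v,v)=ma$ and $\bb(v,v)=mb$.
\end{enumerate}
Moreover $u_k<(3m)^{2R}$, and $u_k<4R$ if $m=1$.
\end{lem}

\begin{proof}
Define the forms by $\mathfrak B=\ba\,\alpha_{k-1}+\bb\,\alpha_k$. By (F1), the element $a\alpha_{k-1}+b\alpha_k$ is totally positive if and only if $x'b<a<xb$. This gives (1) and (2).

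By (2), at least $u_k+1$ vectors have $\bb(v,v)=m$. They are distinct modulo $3m\Lambda$, since their differences have $\bb$-value at most $4m<9m^2$. For $m=1$, any two of them are opposite or orthogonal, so there are at most $4R$.
\end{proof}

From now on, $\cS$ denotes the set of $D$ with even period such that $\Q(\sqrt D)$ has an $m'\co_H$-universal classical lattice of rank $R$ for some $m'\le m$.

\begin{thm}\label{thm:approx}
The set $\cS$ is $(3m,d)$-approximable for some $d$ depending only on $R$.
\end{thm}

\begin{proof}
Let $x=\theta_k$ be an odd tail, and take $\ba,\bb$ from Lemma \ref{lem:pair}. Let $\cM(x)$ consist of the $2R$ successive minima of $v\mapsto\bb(v,v)$, and suppose that $(T,T']$ misses $\cM(x)$. We put $0$ in $\cA(T)$, which settles the case $T'<m$. So let $T'\ge m$.

The vectors with $\bb(v,v)\le T$ span the same real subspace $W$ as those with $\bb(v,v)\le T'$. Lemma \ref{lem:pair}(2), applied with $b=\lfloor T'/m\rfloor$ and $a=\lfloor bx\rfloor$, gives a nonzero vector of $W$. Hence
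\[
\lambda:=\max_{0\ne v\in W}\frac{\ba(v,v)}{\bb(v,v)}\in\Big[\frac ab,\,x\Big],\qquad\text{so}\qquad \lambda\ge0\quad\text{and}\quad|x-\lambda|\le\frac{2m}{T'} .
\]
The number $\lambda$ is determined by the matrices of $\ba$ and $\bb$ in a basis of $W$ made of lattice vectors with $\bb(v,v)\le T$. By Lemma \ref{lem:pair}, these are integer matrices of size at most $2R$ with entries bounded by $(3m)^{2R}T$.

Every other tail has the form $\theta_{k-1}=1/(u_k+x)$, and so lies within $2m/T'$ of $1/(u_k+\lambda)$. Let $\cA(T)$ consist of $0$, all possible $\lambda$, and the numbers $1/(u+\lambda)$ with $1\le u<(3m)^{2R}$. This set has at most $(3mT)^{O_R(1)}$ elements.
\end{proof}

\section{Gram matrices of typical tails}\label{sec:gram}

In this section $\ell$ is a large integer, $J=\{\ell,\dots,2\ell\}$ and $P=(\log\ell)^{3/2}$. For $x\in(0,1)$ and $\tau\in\Z$, consider the planar lattice
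\[
\Gamma_\tau(x)=\big\{\big(e^\tau(bx-a),\ e^{-\tau}b\big)\ \big|\ a,b\in\Z\big\},
\]
which has covolume $1$. All squares have sides parallel to the axes. For a square $\Omega$, let $E_\tau(\Omega)$ be the set of $x$ for which $\Omega$ contains a nonzero point of $\Gamma_\tau(x)$.

We call $x$ \emph{$\ell$-typical} if, for every square $\Omega\subset[-\sqrt\ell,\sqrt\ell]^2$ of side $\eta\ge1/\ell$ and all $A,B\subset J$,
\begin{equation}\label{eq:typical}
\#\{(i,j)\in A\times B\mid x\in E_{i+j}(\Omega)\}\le C_1\Big(\eta^2|A||B|+P|A||B|^{1/2}+P|A|^{1/2}|B|\Big).
\end{equation}
Here $C_1$ is the absolute constant provided by the following theorem.

\begin{thm}\label{thm:typical}
For a suitable absolute constant $C_1$, there are sets $\mathcal T_\ell\subset(0,1)$ with $\mu(\mathcal T_\ell)\to1$ such that every $x\in(0,1)$ within $e^{-10\ell}$ of a point of $\mathcal T_\ell$ is $\ell$-typical.
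\end{thm}

We begin with a conditional estimate.

\begin{lem}\label{lem:cond}
Let $\Omega\subset[-6\sqrt\ell,6\sqrt\ell]^2$ be a square of side $\eta\ge1/\ell$, and let $e^\tau\ge\ell q(w)$. Then $\mu(I_w\cap E_\tau(\Omega))\ll\eta^2\mu(I_w)$.
\end{lem}

\begin{proof}
Let $[0;w]=p/q$, and consider the nonzero pairs $(a,b)$ that give a point of $\Omega$ for some $x\in I_w$. They have $b\ne0$, and by symmetry it is enough to treat $b>0$. The integer $j=bp-aq$ satisfies
\[
|j|\le b|p-qx|+q|bx-a|\le b/q+1/2 .
\]
Hence $b\ge q/2$; for $j=0$ this holds because $q\mid b$. Moreover, $j$ determines $b$ modulo $q$. So for each $h\ge1$ there are $O(h)$ pairs with $hq/2\le b<(h+1)q/2$. Each accounts for a set of $x$ of measure at most $\eta e^{-\tau}/b$.

As $b$ lies in an interval of length $\eta e^\tau\ge q$, only $O(\eta e^\tau/q)$ values of $h$ occur. The total measure is $O(\eta^2/q^2)$.
\end{proof}

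\begin{proof}[Proof of Theorem \ref{thm:typical}]
Let $\mathcal G$ be the set of irrationals whose first $20\ell$ coefficients are at most $\ell^2$. By \eqref{eq:words}, $\mu(\mathcal G)=1-O(1/\ell)$. A \emph{grid square} is a square in $[-2\sqrt\ell,2\sqrt\ell]^2$ with corners in $\ell^{-1}\Z^2$; there are $O(\ell^{9/2})$ of them. Call a list of integers \emph{separated} if any two differ by at least $5\log\ell$. We claim that, for a grid square $\Omega$ of side $\eta$ and separated $\tau_1<\dots<\tau_f$ in $[2\ell,4\ell]$,
\begin{equation}\label{eq:indep}
\mu\big(\mathcal G\cap E_{\tau_1}(\Omega)\cap\dots\cap E_{\tau_f}(\Omega)\big)\le(C_2\eta^2)^f
\end{equation}
with an absolute constant $C_2$.

For $x\in\mathcal G\cap E_{\tau_1}(\Omega)\cap\dots\cap E_{\tau_j}(\Omega)$, take the shortest prefix $w$ with $q(w)\ge\ell e^{\tau_j}$. It has at most $20\ell$ letters, so $q(w)\le\ell^4e^{\tau_j}$. The distinct sets $I_w$ obtained in this way are disjoint. Let $V_j$ be their union, and let $V_0=(0,1)$. As $x$ varies in $I_w$, a lattice point starting in $\Omega$ moves by at most $1/\ell$. Therefore $V_j\subset V_{j-1}\cap E_{\tau_j}(\Omega^*)$, where $\Omega^*$ is the concentric square of side $3\eta$. Lemma \ref{lem:cond} applies to each piece of $V_{j-1}$ and gives $\mu(V_j)\le C_2\eta^2\mu(V_{j-1})$. This proves \eqref{eq:indep}.

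For $h\ge1$ put $f=\lceil e^2C_2\eta^2h^2+10h\log\ell\rceil$. Call $x\in\mathcal G$ \emph{bad} for $(\Omega,h)$ if there are $i_1,\dots,i_h,j_1,\dots,j_h\in J$ such that $x\in E_\tau(\Omega)$ for $f$ separated sums $\tau=i_a+j_b$. The measure of such $x$ is at most
\[
(2\ell)^{2h}\binom{h^2}f(C_2\eta^2)^f\le(2\ell)^{2h}e^{-f}\le\ell^{-7h}.
\]
So the set $\mathcal T_\ell$ of those $x\in\mathcal G$ that are never bad has measure tending to $1$.

We pass to arbitrary sets by sampling, as is done for random Cayley graphs \cite{Al}. Let $x\in\mathcal T_\ell$, let $\Omega$ be a grid square, and let $\epsilon|A||B|$ be the left side of \eqref{eq:typical}. Put $n_0=\min(|A|,|B|)$ and $h=\lfloor(n_0/(22\log\ell))^{1/2}\rfloor$. If $h=0$, then \eqref{eq:typical} is trivial.

Otherwise choose $i_1,\dots,i_h\in A$ and $j_1,\dots,j_h\in B$ independently and uniformly. Given $i_a$ and $j_b$, each other sum involves a further independent variable. It thus lies within $5\log\ell$ of $i_a+j_b$ with probability at most $11(\log\ell)/n_0\le1/(2h^2)$. So some choice has at least $\epsilon h^2/2$ separated sums $\tau$ with $x\in E_\tau(\Omega)$. Hence $\epsilon h^2/2<f$, which gives $\epsilon\ll\eta^2+P/\sqrt{n_0}$, as required.

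Finally, changing $x$ by at most $e^{-10\ell}$ moves the relevant lattice points by at most $1/\ell$. The $1/\ell$-neighbourhood of any square in \eqref{eq:typical} lies in a grid square of side at most $5\eta$, and the theorem follows.
\end{proof}

\begin{thm}\label{thm:rank}
Let $\ell$ be sufficiently large in terms of $m$, and suppose that $D$ has an $\ell$-typical odd tail. Then every $m\co_H$-universal classical lattice has rank $R\gg_m\ell/(\log\ell)^4$.
\end{thm}

\begin{proof}
Let $x$ be this tail. Apply \eqref{eq:typical} with $A=B=J$ and $\Omega=[-c_0,c_0]^2$ for a small absolute $c_0$. At least $|J|^2/4$ pairs have an even sum $\tau$ with $x\notin E_\tau(\Omega)$. So the set $S$ of $i\in J$ with $x\notin E_{2i}(\Omega)$ has at least $\ell/4$ elements.

For $i\in S$, the lattice $\Gamma_{2i}(x)$ has a basis of vectors of length $O(1/c_0)$. It therefore meets $[1,M_0]^2$ for an absolute $M_0$. The corresponding pair $(a_i,b_i)$ has $b_i\ge1$ and $0<b_ix-a_i<1$, so $a_i\ge0$. Let $v_i$ be the vector given by Lemma \ref{lem:pair}(2), and for $i,j\in S$ put
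\[
G_{ij}=e^{i+j}(x\bb-\ba)(v_i,v_j),\qquad G^*_{ij}=e^{-i-j}\bb(v_i,v_j).
\]
The matrices $G$ and $G^*$ are positive semidefinite of rank at most $2R$. Their diagonal entries lie in $[1,M]$, where $M=mM_0$, and
\[
(G_{ij},G^*_{ij})\in\Gamma_{i+j}(x).
\]
Put $g_{ij}=\max(|G_{ij}|,|G^*_{ij}|)\le M$ and $r_i=\sum_jg_{ij}^2\ge1$. By Cauchy--Schwarz for the eigenvalues, $|S|^2\le(\operatorname{tr}G)^2\le2R\sum_ir_i$. It thus suffices to prove
\begin{equation}\label{eq:frob}
\sum_{i\in S}r_i\ll_M|S|(\log\ell)^4 .
\end{equation}

\smallskip
\emph{Sparseness.} We first show that, for fixed $\delta>0$, large $\ell$ and all $A\subset S$,
\begin{equation}\label{eq:dense}
\#\{(j,k)\in A^2\mid g_{jk}\ne0\}\le\delta|A|^2+O_{\delta,M}\big(P|A|^{3/2}\big).
\end{equation}
We use a spectral form of weak regularity (compare \cite{FK}). Fix a small $\eta>0$ and a large integer $K$. Write the restriction of $G$ to $A$ as $G'+G''$, where $G'$ is the part belonging to the $K$ largest eigenvalues. The squares of the entries of $G''$ sum to at most $M^2|A|^2/K$. So at most $M^2|A|^2/(K\eta^2)$ of these entries exceed $\eta$ in absolute value.

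The matrix $G'$ is the Gram matrix of vectors of length at most $\sqrt M$ in $\R^K$. We can therefore split $A$ into $O_{\eta,K,M}(1)$ classes so that $G'$ varies by at most $\eta$ on each product of two classes. Do the same for $G^*$ and take the common refinement. Apart from the exceptional entries, the points $(G_{jk},G^*_{jk})$ on each product lie in one square of side $3\eta$. By \eqref{eq:typical}, the left side of \eqref{eq:dense} is at most
\[
\Big(9C_1\eta^2+\frac{2M^2}{K\eta^2}\Big)|A|^2+O_{\eta,K,M}\big(P|A|^{3/2}\big).
\]
Choosing first $\eta$ and then $K$ proves \eqref{eq:dense}.

\smallskip
\emph{Triangles.} Positive semidefiniteness gives $((G^2)_{ii})^2\le G_{ii}(G^3)_{ii}$, and likewise for $G^*$. Hence
\begin{equation}\label{eq:tri}
\sum_ir_i^2\le4M\sum_{i,j,k}g_{ij}g_{ik}g_{jk}\le12M\sum_iT_i,\qquad T_i:=\sum_{\substack{j,k\\ g_{jk}\le\min(g_{ij},g_{ik})}}g_{ij}g_{ik}g_{jk}.
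\end{equation}
Fix $i$ and a small power of two $\eta_0$. We split $T_i$ according to the size of $g_{jk}$.

The terms with $g_{jk}\le1/\ell$ contribute at most $\ell^{-1}(\sum_jg_{ij})^2\le2r_i$.

If $g_{jk}>\eta_0$, then $j$ and $k$ lie in the set $\{j\mid g_{ij}>\eta_0\}$, which has at most $r_i/\eta_0^2$ elements. By \eqref{eq:dense}, these terms contribute at most $M^3\delta\eta_0^{-4}r_i^2+O_{\delta,\eta_0,M}(Pr_i^{3/2})$.

For the remaining terms, let $\eta$ run over the powers of two in $[1/\ell,2M]$. Put $A_\eta=\{j\mid\eta/2<g_{ij}\le\eta\}$ and $\rho_\eta=\eta^2|A_\eta|$. Then $\sum\rho_\eta\le4r_i$ and $\sum\rho_\eta^{1/2}\ll(r_i\log\ell)^{1/2}$. Consider the terms with $j\in A_{\eta_1}$, $k\in A_{\eta_2}$ and $\eta_3/2<g_{jk}\le\eta_3$, where $\eta_3\le\min(\eta_0,\eta_1,\eta_2)$. By \eqref{eq:typical} for $\Omega=[-\eta_3,\eta_3]^2$, they contribute
\[
\ll\eta_3\rho_{\eta_1}\rho_{\eta_2}+P\Big(\frac{\eta_3}{\eta_1}\rho_{\eta_1}\rho_{\eta_2}^{1/2}+\frac{\eta_3}{\eta_2}\rho_{\eta_1}^{1/2}\rho_{\eta_2}\Big).
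\]
Summing over $\eta_3$ and then over $\eta_1,\eta_2$ gives $O(\eta_0r_i^2+(\log\ell)^2r_i^{3/2})$.

Now choose $\eta_0$, and then $\delta$, small in terms of $M$. Inequality \eqref{eq:tri} becomes
\[
\sum_ir_i^2\le\frac12\sum_ir_i^2+O_M\Big((\log\ell)^2\sum_ir_i^{3/2}\Big).
\]
H\"older's inequality gives $\sum_ir_i^2\ll_M|S|(\log\ell)^8$, and \eqref{eq:frob} follows by Cauchy--Schwarz.
\end{proof}

\section{Ranks of universal forms}\label{sec:ranks}

We can now estimate the sum $\Sigma$ attached to the set $\cS$ of Section \ref{sec:short}.

\begin{thm}\label{thm:sigma}
For $R\ge2$ we have $\Sigma\ll_mR(\log R)^4$ and $\Sigma\ll_R\log2m$. If $m=1$, then $\Sigma\ll R$.
\end{thm}

\begin{proof}
Let $V_L$ be the union of the sets $I_w$, where $w$ runs over the prefixes of length $L$ of odd tails of elements of $\cS$. We first show that $\mu(V_L)\le1/16$ implies $\Sigma\le4(L+1)$.

Every word in $\cW$ of length $L+1$ arises from such a prefix by adding a letter at one end. By \eqref{eq:words}, the sum of $q(w)^{-2}$ over these words is at most $4\zeta(2)\mu(V_L)<1/2$. The sum over all words of any fixed length is at most $2$. Cutting each word of $\cW$ into pieces of length $L+1$ and a shorter remainder gives the assertion. It remains to choose $L$.

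By Theorem \ref{thm:rank}, there is a large $\ell\ll_mR(\log R)^4$ such that $\mu(\mathcal T_\ell)\ge15/16$ and no odd tail of an element of $\cS$ is $\ell$-typical. For $L=20\ell$, the sets $I_w$ have diameter less than $e^{-10\ell}$. So $V_L$ misses $\mathcal T_\ell$, which proves the first bound.

For the second, put $C=3m$, take $d$ from Theorem \ref{thm:approx}, and let $T_i=(12C)^{(2d+2)^i}$. Every tail lies within $C/T_{i+1}$ of $\cA(T_i)$ for some $0\le i\le d$. Choose $L\ll_R\log2m$ with $2^{1-L}\le1/T_{d+1}$. Then
\[
\mu(V_L)\le\sum_{i=0}^d\frac{4C(CT_i)^d}{T_{i+1}}\le\sum_{i=0}^d\frac{4C}{T_i^2}<\frac1{16}.
\]

If $m=1$, then every second coefficient of an odd tail is less than $4R$. Inside any $I_w$, the next coefficient is at least $4R$ on a set of relative measure at least $c/R$, with $c>0$ absolute. Hence $\mu(V_L)\le(1-c/R)^{\lfloor L/2\rfloor}$, and we can take $L\ll R$.
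\end{proof}

We turn to the constructions. Let $w=(u_1,\dots,u_\ell)$ have odd length, and let $[0;w]=p/q$. Let $\mathcal C_w$ be the set of nonzero points of $\Z^2$ in the cone spanned by $(1,0)$ and $(p,q)$. Denote by $g(w)$ the least size of a subset of $\mathcal C_w$ that generates a semigroup containing $m\mathcal C_w$.

\begin{lem}\label{lem:g}
We have $g(w)\le1+\sum_ju_j$. If $m\ge2$, then
\[
g(w)\ll1+\frac{\log q}{\log m}+\sum_{j:\ u_j>\sqrt m}\sqrt{u_j}.
\]
\end{lem}

\begin{proof}
Put $z_j=(p_j,q_j)$. The points $z_j+iz_{j+1}$, with $j=-1,1,\dots,\ell-2$ and $0\le i\le u_{j+2}$, subdivide the cone. Consecutive ones form bases of $\Z^2$, which gives the first bound.

Let $m\ge2$. A subcone spanned by primitive vectors $z,z'$ with $e=|\det(z,z')|\le\sqrt m$ needs at most three generators. Indeed, take $z$, $z'$, and a generator $z''$ of the cyclic group $\Z^2/(\Z z+\Z z')$ whose coordinates with respect to $z,z'$ lie in $[0,1)$. An interior lattice point $\beta$ has both coordinates at least $1/e$. So for a suitable $0\le i<e$, the coordinates of $m\beta-iz''$ are nonnegative integers. Boundary points are multiples of $z$ or $z'$.

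The subcone spanned by $z_j$ and $z_{j+2}$ has determinant $u=u_{j+2}$ and needs $O(\sqrt u)$ generators. To see this, put $h=\lceil\sqrt u\rceil$. Let $I\subset[0,u]$ consist of the integers up to $h$, the multiples of $h$, and their images under $i\mapsto u-i$. Then $0,u\in I$ and $I+I$ contains every integer in $[0,2u]$. So for $k\ge2$ the $k$-fold sumset of $I$ contains every integer in $[0,ku]$. Hence the points $z_j+iz_{j+1}$ with $i\in I$ suffice.

Now group the odd indices $j\ge1$ by the value of $\lfloor\log q_j/\log\sqrt m\rfloor$, and let $j=-1$ form its own group. There are $O(1+\log q/\log m)$ groups. Within a group, $|\det(z_i,z_j)|\le q_j/q_i\le\sqrt m$ for $i<j$. Subdivide the cone at the first and last vector of each group and apply the two observations.
\end{proof}

The forms in the next lemma are built as in \cite{Ki,BK2}.

\begin{lem}\label{lem:family}
Let $X$ be large, and let $w$ be a word of odd length with odd denominator $q\le X^{1/100}$. There are $\gg q^{-2}\sqrt X\log X$ squarefree $D\le X$ such that $0<[0;w]-\theta<2X^{-1/20}$ and $H$ has a diagonal $m\co_H$-universal form of rank $16g(w)$.
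\end{lem}

\begin{proof}
Let $t\in[X^{1/20},X^{1/10}]$ be odd with $pt\equiv2\pmod q$. Let $0<\nu\le q\sqrt X/t$ be odd with $\nu(pt-1)\equiv p^2\pmod{q^2}$. Thus $t$ lies in one class modulo $2q$, and for given $t$ the number $\nu$ lies in one class modulo $2q^2$. Since $\nu\equiv p^2\pmod q$, we may define integers
\[
n=\frac{\nu t-2p}q,\qquad r=\frac{\nu(pt-1)-p^2}{q^2},\qquad D=n^2+4r=\nu\nu^*,\qquad \nu^*=\frac{\nu t^2-4}{q^2}.
\]
Here $n$ is odd and $1<D\le X$. The relation $\nu t^2-\nu^*q^2=4$ shows that the odd numbers $\nu,\nu^*$ are coprime.

For fixed $t$, both $\nu$ and $\nu^*$ run through progressions of $Z+O(1)$ terms, where $Z=\sqrt X/(2qt)\gg X^{0.39}$. The differences are $2q^2$ and $2t^2$, and each difference is coprime to the terms of its progression. All terms are at most $X^{0.6}$. The sum of the inverse squares of the odd primes is less than $0.24$. So $D$ fails to be squarefree in at most $0.48Z+O(X^{0.3})$ cases. Summing over $t$ gives $\gg q^{-2}\sqrt X\log X$ pairs $(t,\nu)$ with $D$ squarefree.

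For such a pair put $\theta=(\sqrt D-n)/2$ and $\alpha=p-q\theta$. Then $\Nr(\alpha)=\nu$, $\Tr(\alpha)=\nu t$ and $\alpha<\alpha'$, so $0<\alpha<2/t$. Hence $\theta\in(0,1)$ is the number attached to $D$ in Section \ref{sec:cf}, and it satisfies the stated inequality. Also $D$ determines $\alpha$, and therefore $(t,\nu)$.

The number $\epsilon=\alpha/\alpha'=t\alpha-1$ is a totally positive unit. The map $(a,b)\mapsto a-b\theta$ identifies $\mathcal C_w$ with the totally positive $\beta\in\co_H$ satisfying $\epsilon\le\beta/\beta'\le1$. Every totally positive integer is a power of $\epsilon$ times such a $\beta$ or its conjugate. For each of the $g(w)$ generators $\gamma$, take four variables with each of the coefficients $\gamma,\gamma',\epsilon\gamma,\epsilon\gamma'$. The resulting diagonal form is $m\co_H$-universal by the four-square theorem.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
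\emph{Upper bounds.} If a counted field has odd period, then $n=u_s<(3m)^{2R}$ by Lemma \ref{lem:pair}. For large $\kappa(R)$ there are $O(\sqrt X)$ such fields. The others belong to $\cS$. Theorems \ref{thm:count} and \ref{thm:approx} give
\[
A\ll\Sigma+1+O_R\big((\log3m)^2/\log X\big)\ll\Sigma+\log2m,
\]
again for large $\kappa(R)$. All upper bounds now follow from Theorem \ref{thm:sigma}.

\smallskip
\emph{Lower bounds.} Give each word $w$ of length $\ell$ the probability $\mu(I_w)$. By \eqref{eq:words}, a given letter equals $u$ with probability $O(u^{-2})$. So $\log q(w)$ has mean $O(\ell)$. For $m\ge2$, the last sum in Lemma \ref{lem:g} has mean $O(\ell m^{-1/4})$. For $m=1$, discard a set of probability at most $1/8$ so that all letters are $O(\ell)$; on the rest their sum has mean $O(\ell\log2\ell)$.

Let $\tilde w=w$ if $q(w)$ is odd, and $\tilde w=(w,1,1)$ otherwise. Then $q(\tilde w)$ is odd and at most $3q(w)$. By Markov's inequality and Lemma \ref{lem:g}, for every odd $\ell$ the following hold with probability at least $1/2$:
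\[
\log q(\tilde w)\ll\ell,\qquad g(\tilde w)\ll\begin{cases}\ell\log2\ell&\text{if }m=1,\\ 1+\ell/\log m&\text{if }m\ge2.\end{cases}
\]

Put $L=cR/\log R$ if $m=1$, and $L=cR\log m$ if $m\ge2$, with a small absolute $c>0$. For $R\ge R_0$, large $\kappa(R)$ and odd $\ell\le L$, these words satisfy $16g(\tilde w)\le R$ and $q(\tilde w)\le X^{1/100}$. Each $\tilde w$ arises at most twice, so the sum of $q(\tilde w)^{-2}$ over the distinct words $\tilde w$ is $\gg L$.

Distinct words of odd length give distinct fractions, and ours differ by at least $X^{-1/50}$. The families of Lemma \ref{lem:family} are therefore disjoint. Adding variables if necessary, we obtain $\cD(R,m,X)\gg L\sqrt X\log X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:universal}]
The first count equals $\cD(R,1,X)$, and we claim that the second equals $\cD(R,2,X)$. Doubling the form of a universal lattice gives a classical $2\co_H$-universal lattice. Conversely, in a classical $2\co_H$-universal lattice, the vectors with $Q(v)\in2\co_H$ form a sublattice of full rank on which $Q/2$ is universal. Theorem \ref{thm:main} now applies.
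\end{proof}

\end{document}
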